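# Line shape for two interacting particles in a weak one-dimensional random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density of states of two interacting particles (TIP) in a weakly disordered ring is determined for any on-site interaction $U$ and any finite ratio of the size $L$ to the one-particle localization length $l_1$. It is given by a convergent product formula for two random Dirac particles. The Breit–Wigner width is found for each unperturbed state, also for $L\gg l_1$. This width fixes the initial decay and the wings, but the line is not Lorentzian, except possibly at one value of $L/l_1$. At weak interaction the width of the mean line is linear in $U$ in every energy window, and for $L\ll l_1$ its shape is obtained in closed form. The results are proved in the limit of weak disorder.

---

Shepelyansky [1] and Imry [2] predicted that two interacting particles in a disordered chain can travel together over a distance $l_c\gg l_1$. Their estimate $l_c/l_1\sim\Gamma\rho$, where $\rho$ is the density of coupled pair states, rests on a Breit–Wigner spreading of each product state over a width $\Gamma$. Jacquod, Shepelyansky and Sushkov [3] found the mean $\Gamma$ to all orders in $U$ for a clean ring. They argued that it survives weak disorder, with $L$ replaced by $l_1$ for overlapping states of a long chain, and compared it with Lorentzian fits to numerical data. Frahm [4] refined this by placing the clean pair propagator between model eigenfunctions with an exponential envelope. Ponomarev and Silvestrov [5] estimated the matrix elements, arrived at a power-law random band matrix, and questioned the use of $\Gamma\rho$. Later studies [6,7] were mainly numerical. To our knowledge the line itself has not been calculated with controlled errors in the presence of disorder. The obstacle is that for $L\sim l_1$ and $U\sim1$ the width, the one-particle level spacing and the backscattering rate are all of order $1/L$.

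Here we solve this problem at weak disorder. We prove a formula for the width of each state, Eqs. (13) and (14), and find the whole line, Eqs. (18) and (19). We then show that its wings have the Breit–Wigner form, Eq. (21), while its core does not, Eqs. (22)–(26). The main tool is the trace-norm estimate (11). It gives a precise form to the idea of [5] that states far from the energy shell only renormalize the interaction.

We use the model of [3] with unit hopping, on a ring of $L$ sites:
$$
(h\varphi)(n)=-\varphi(n+1)-\varphi(n-1)+w_n\varphi(n),\qquad H=H_0+UPP^\dagger,\qquad H_0=h\otimes1+1\otimes h. \tag{1}
$$
The map $P$ sends site $n$ to the doubly occupied state $|nn\rangle$. Antisymmetric states do not feel $U$, so we keep only symmetric ones. The variables $w_n/\sigma$ are independent, with a fixed bounded distribution of mean 0 and variance 1, and $\sigma\le1$. The box distribution of [3] has $\sigma^2=W^2/3$. At energy $-2\cos k$ the velocity is $v=2\sin k$ and $l_1=2v^2/\sigma^2$.

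Let $\varphi_a$ be real orthonormal eigenfunctions of $h$, with energies $\epsilon_0\le\epsilon_1\le\dots$. Let $|ab\rangle$, $a\le b$, be their normalized symmetrized products, and $E_{ab}=\epsilon_a+\epsilon_b$. The local density of states $\rho_{ab}$ is defined by
$$
A_{ab}(t)=e^{iE_{ab}t}\langle ab|e^{-iHt}|ab\rangle=\int e^{-i\omega t}\rho_{ab}(\omega)\,d\omega,\qquad t\ge0. \tag{2}
$$
A Breit–Wigner line corresponds to $A=e^{-ift}$ with $\Gamma=-2\,{\rm Im}f$. Below, $\mathbb E$ is the expectation, and a superscript $c$ marks the clean system. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $\ell=\min(L,\sigma^{-2})$. Constants $C$ depend only on the distribution of $w_n/\sigma$ and on an upper bound for $|U|$.

We first need the fact that one particle hardly feels the disorder for $t\ll\ell$ (related estimates appear in [8]). For a solution of $h\varphi=(-2\cos k+\mathcal E/L)\varphi$, define amplitudes by $\varphi(m)=\psi_+(n)e^{ikm}+\psi_-(n)e^{-ikm}$ for $m=n-1,n$. They satisfy
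$$
\psi_\pm(n+1)-\psi_\pm(n)=\mp\frac iv\,(w_n-\mathcal E/L)\,e^{\mp ikn}\varphi(n). \tag{3}
$$
At $\mathcal E=0$ this is a martingale, and its mean square grows by a factor at most $1+4\sigma^2/v^2$ per step.

Take a normalized tent function $\chi$ on $m\le L/2$ sites. The packets $\chi(n-x)e^{ik(n-x)}$ resolve the identity when summed over $x$ and integrated with $dk/2\pi$. In each packet replace the plane wave by the solution of (3) with the same initial data. If $v^2\ge\sigma^2m$, the packet changes by at most $C\sigma^2m/v^2$ in mean square. The old and new packets solve the eigenvalue equations of $h^c$ and $h$, respectively, with mean square error at most $C/m^2$. Their evolutions therefore differ in mean square by at most $C[\min(1,\sigma^2m/v^2)+t^2/m^2]$, a bound which is trivial for $v^2<\sigma^2m$. Integration over $k$ gives $C[(\sigma^2m)^{1/2}+t^2/m^2]$. Choosing $m\approx\ell^{1/5}t^{4/5}/2$, we obtain
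$$
d(t)\equiv\Big(L^{-1}\mathbb E\|e^{-iht}-e^{-ih^ct}\|_2^2\Big)^{1/2}\le C(t/\ell)^{1/5}. \tag{4}
$$
The choice of $m$ is possible for $4\le t\le\ell$. For $t<4$ use $d\le\sigma t$, and for $t>\ell$ use $d\le2$.

To include the interaction we use the Green function projected on doubly occupied sites, as in [9]. Put $z=E+i\eta$ with $\eta\ell\ge1$, and
$$
G=(z-H)^{-1},\quad G_0=(z-H_0)^{-1},\quad Y=GP,\quad Y_0=G_0P,\quad g=P^\dagger G_0P.
$$
The resolvent identity gives $G-G_0=UYY_0^T$ and $Y(1-Ug)=Y_0$, where $T$ denotes transposition in the site basis. We measure errors in the norms
$$
[\![Z]\!]_s=\Big(\frac{\eta}{\pi L}\,\mathbb E\int dE\,\|Z\|_s^s\Big)^{1/s},\qquad s=1,2. \tag{5}
$$
They obey $[\![ZZ']\!]_1\le[\![Z]\!]_2[\![Z']\!]_2$. By the spectral theorem, each of $Y,Y_0,Y^c,Y_0^c$ has $[\![\cdot]\!]_2=1$. With $\delta=(\eta\ell)^{-1/5}$ we have
$$
[\![Y_0-Y_0^c]\!]_2\le C\delta,\qquad \mathbb E\int dE\,\|g-g^c\|_1\le CL\delta. \tag{6}
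$$
Indeed, $e^{-iH_0t}|nn\rangle$ is the tensor square of $e^{-iht}|n\rangle$. Plancherel's formula thus bounds the square of the first norm by $8\eta\int_0^\infty e^{-2\eta t}d(t)^2dt$. For the second bound write $g(z)=i\int_0^\infty(Y_0^TY_0)(z+iy)\,dy$. The first bound then gives $CL\int_\eta^\infty y^{-1}(y\ell)^{-1/5}dy$.

The clean matrix $g^c$ is diagonal in the total momentum $K$. Put $J_K=4\cos(K/2)$ and $z=-J_K\cos p$ with ${\rm Im}\,p>0$. Expanding the summand below in a Fourier series gives
$$
g^c=\frac1L\sum_k\frac1{z+J_K\cos(k-K/2)}=\frac1{\sqrt{z^2-J_K^2}}\,\frac{1+\theta}{1-\theta},\qquad \theta=e^{iL(p+K/2)}, \tag{7}
$$
with $\theta=0$ if $J_K=0$. Since $\eta\le4\sinh{\rm Im}\,p$, we have $|\theta|\le e^{-1/5}$, and $\theta\to0$ when $\eta L\to\infty$. The quantity $dm=|{\rm Im}\,g^c|\,dE/\pi L$, summed over $K$, is a probability measure. It satisfies
$$
\int\frac{dm}{|1-Ug^c|^2}=[\![Y^c]\!]_2^2=1,\qquad \int|g^c|^{1/2}dm\le\frac CL\sum_K(|J_K|+\eta)^{-1/2}\le C. \tag{8}
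$$

For $\Lambda\ge1$, let $\Theta(E)$ project on the momenta with $|g^c|\le\Lambda$ and $|1-Ug^c|\ge1/\Lambda$. This removes the thresholds and the bound pairs. By (8), $[\![Y_0^c(1-\Theta)]\!]_2\le C\Lambda^{-1/4}$. Now split
$$
YY_0^T-Y^cY_0^{cT}=Y(Y_0-Y_0^c)^T+(Y-Y^c)(1-\Theta)Y_0^{cT}+(Y-Y^c)\Theta Y_0^{cT}. \tag{9}
$$
The first two terms contribute at most $C(\delta+\Lambda^{-1/4})$ to $[\![\cdot]\!]_1$. For the third we use
$$
(Y-Y^c)\Theta=(Y_0-Y_0^c)R+UY(g-g^c)R,\qquad R=(1-Ug^c)^{-1}\Theta,\qquad\|R\|\le\Lambda.
$$
Let $\Pi$ project on the right singular vectors of $(g-g^c)R$ with singular values above $\kappa$. Its rank is at most $\Lambda\|g-g^c\|_1/\kappa$. From (6) and $\|\Theta Y_0^{cT}\|^2\le\Lambda/\eta$ we get
$$
[\![(Y-Y^c)\Theta(1-\Pi)]\!]_2\le C(\Lambda\delta+\kappa),\qquad[\![\Pi\,\Theta Y_0^{cT}]\!]_2\le C\Lambda(\delta/\kappa)^{1/2}.
$$
These bound the two parts of the third term obtained by inserting $1=(1-\Pi)+\Pi$ between two factors $\Theta$. The choice $\Lambda=\delta^{-4/11}$, $\kappa=\delta^{1/11}$ gives
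$$
[\![(G-G_0)-(G^c-G_0^c)]\!]_1\le C|U|(\eta\ell)^{-\alpha},\qquad\alpha=1/55. \tag{10}
$$

We return to the time domain with
$$
e^{-iHt}-e^{-iH_0t}=\frac i{2\pi}\int dE\,e^{-izt}(G-G_0),\qquad\eta=1/t.
$$
Define the clean collision operator $\Omega_t=e^{iH_0^ct}e^{-iH^ct}$. By (10), the left side equals $e^{-iH_0^ct}(\Omega_t-1)$ up to $C|U|Lt(t/\ell)^\alpha$ in mean trace norm.

Next, $\Omega_t-1=-iU\int_0^te^{iH_0^cs}PP^\dagger e^{-iH^cs}ds$, and the vectors $e^{iH_0^cs}|nn\rangle$ are tensor squares of an orthonormal basis. Replacing the prefactor $e^{-iH_0^ct}$ by $e^{-iH_0t}$ therefore costs at most $2|U|Lt\,d(t)$. Errors add in a product of unitary operators, so $N$ steps of length $t/N$ give
$$
\mathbb E\,\Big\|e^{-iHt}-\big(e^{-iH_0t/N}\,\Omega_{t/N}\big)^N\Big\|_1\le C|U|\,Lt\,\Big(\frac t{N\ell}\Big)^{\alpha}. \tag{11}
$$
For $t/N>\ell$ this follows directly from $\|PP^\dagger\|_1=L$, so (11) holds for all $t$, $N$ and $L$. The trace norm bounds the sum of the moduli of the diagonal elements. Hence (11) controls the individual amplitudes $A_{ab}$, and not only their sum.

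We can now find the width of each state. Let $t=1/\eta\to\infty$ and $t/\ell\to0$, with no condition on $L/l_1$. In the clean system $G^c-G_0^c=Y_0^c\,\mathsf T^cY_0^{cT}$ with $\mathsf T^c=U/(1-Ug^c)$. On compact subsets of $|E|<|J_K|$, Eq. (7) gives $g^c\to-i/u$, where $u=(J_K^2-E^2)^{1/2}$ is the relative speed. These sets carry all of $m$ in the limit, because $\int dE/\pi u=1$. Also $\int|\mathsf T^c|^2dm=U^2$ by (8). It follows that $\int|\mathsf T^c-\mathsf T|\,dm\to0$, where
$$
\mathsf T(K,E)=\frac{Uu}{u+iU}\ \text{ for }|E|<|J_K|,\qquad\mathsf T=0\ \text{ otherwise}. \tag{12}
$$
Up to a factor $L$, this is the ladder amplitude of [3]. It is bounded and uniformly continuous. Together with (6) and (10) this gives $[\![G-G_0-Y_0\mathsf TY_0^T]\!]_1\to0$.

For $a\ne b$ the diagonal element of the last operator is $2\langle\varphi_a\varphi_b|\mathsf T(E)|\varphi_a\varphi_b\rangle/(z-E_{ab})^2$, where $\varphi_a\varphi_b$ is the pointwise product. Introduce the overlaps
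$$
Q_{ab}=\sum_n\varphi_a(n)^2\varphi_b(n)^2,\qquad\sum_{a,b}Q_{ab}=L.
$$
Freezing $\mathsf T$ at $E=E_{ab}$ changes the energy integral by $o(tQ_{ab})$. The double pole then contributes $-2it\langle\varphi_a\varphi_b|\mathsf T(E_{ab})|\varphi_a\varphi_b\rangle$ to $A_{ab}$.

To evaluate this element, apply (3) with $\epsilon_a=-2\cos k_a$ and $\mathcal E=0$. Then $\varphi_a$ is the sum of $\psi_+(n)e^{ik_an}$ and its conjugate. Under a unit shift each of these is multiplied by $e^{\pm ik_a}(1+O(\sigma/v_a))$. Thus $\varphi_a\varphi_b$ is a sum of four functions of equal norm, with asymptotically sharp momenta $\pm k_a\pm k_b$. These momenta are distinct unless $\epsilon_a=\pm\epsilon_b$ or one energy is at a band edge. Each function then carries the weight $Q_{ab}/4$, and the relative speeds are $u_\pm=|v_a\pm v_b|$.

The exceptional pairs are negligible. The moments of the measure $\sum_a\varphi_a(n)^2\delta(\epsilon-\epsilon_a)$ tend to their clean values uniformly in $n$, and the clean measure has no atoms. Hence the pairs in a small neighborhood of the exceptional set, or outside the band, carry an arbitrarily small fraction of $\sum Q_{ab}$. We have proved that
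$$
\mathbb E\sum_{a\le b}\big|A_{ab}(t)-1+if_{ab}t\big|=o(Lt),\qquad f_{ab}=Q_{ab}(\mathsf T_++\mathsf T_-),\qquad\mathsf T_\pm=\frac{Uu_\pm}{u_\pm+iU}, \tag{13}
$$
with the convention $v=0$ outside the band. The main term in this sum is of order $Lt$. The width of the state $|ab\rangle$ is therefore
$$
\Gamma_{ab}=2Q_{ab}\sum_\pm\frac{U^2\,|v_a\pm v_b|}{U^2+(v_a\pm v_b)^2}. \tag{14}
$$
When (14) is averaged over an energy window, the convergence of the local measures allows us to replace $Q_{ab}$ by $1/L$. The result is Eq. (8) of [3], doubled for symmetric states, which is thus established for every $L/l_1$. For an individual state, the length that replaces $L$ is exactly $1/Q_{ab}$. The matrix element of $\mathsf T$ used above is the one proposed as an approximation in [4].

The core of the line is formed at times $t=\tau L$. Let $L\to\infty$ with $\sigma^2L\to\lambda\in[0,\infty)$, so that $L/l_1=\lambda/2v^2$. Choose the pair $(a,b)$ uniformly at random. To a level $a\in\{2j-1,2j\}$ assign the momentum $k=2\pi j/L$, and assign $k'$ to $b$ in the same way. In the limit we may take $k,k'$ independent and uniform on $(0,\pi)$. By dominated convergence it suffices to treat limiting values for which $0,\pm2k,\pm2k'$ are distinct modulo $2\pi$.

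The one-particle limit is of the type found by Kritchevski, Valkó and Virág [10]. The sums over $n\le XL$ of $w_n$, $w_ne^{-2ikn}$ and $w_ne^{-2ik'n}$ converge to $\sqrt\lambda$ times independent Brownian motions $B_0,B,B'$. The first is real and the others are complex, all with mean square modulus $X$. Solutions of linear equations driven by such martingales converge jointly to the Itô solutions [11]. This applies to (3) at $\mathcal E=0$, for both momenta together. By Skorokhod's representation we may take the convergence to be uniform almost surely. Variation of constants extends it to complex $\mathcal E$, locally uniformly, since the terms $\mathcal Ee^{\pm2ikn}/L$ average out.

The Itô corrections from $B_0$ and $B$ cancel, so the limit can be read in the Stratonovich sense. The periodic gauge factors $\exp[\mp i\sqrt\lambda(B_0(X)-XB_0(1))/v]$ remove $B_0$. They shift all energies equally and multiply $dB$ by an independent phase, which preserves the joint law of $B,B'$. They change no density and commute with the collision operator (17) below. We are left with $D\psi=\mathcal E\psi$ on the unit circle, where
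$$
D=\begin{pmatrix}-iv\,\partial_X&\sqrt\lambda\,\xi\\ \sqrt\lambda\,\xi^*&iv\,\partial_X\end{pmatrix},\qquad\xi=dB/dX. \tag{15}
$$
The second particle has an independent operator $D'$. (See [12] for a recent study of stochastic Dirac operators.) Precisely, if $M(X)$ is the transfer matrix at $\mathcal E=0$, then $D(My)=-iv\,{\rm diag}(1,-1)M\,\partial_Xy$ for $y\in H^1$ with $My$ periodic. This is a regular self-adjoint boundary problem with a complete set of eigenfunctions $(\psi,\psi^*)$, and $\psi$ never vanishes.

Both on the lattice and in the limit, the eigenvalues are the solutions of ${\rm Tr}\,M(1;\mathcal E)=2$. They converge by Hurwitz's theorem, and the eigenfunctions converge uniformly, along subsequences if a level is double. By oscillation theory [13], $D$ has two eigenfunctions for each winding number of $\psi$, while $\varphi_{2j-1}$ and $\varphi_{2j}$ are the lattice eigenfunctions with $2j$ sign changes. So $\varphi_a$ converges to one of the two eigenfunctions of winding number zero, each with probability $1/2$. We put
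$$
\Phi=(\psi,\psi^*)\otimes(\psi',\psi'^*),\qquad\varrho=2|\psi|^2,\qquad\int_0^1\varrho\,dX=1,\qquad q=\int_0^1\varrho\varrho'\,dX,
$$
where primes refer to the second particle. Then $LQ_{ab}\to q$. The law of $\xi$ is invariant under rotations of the circle, so $\mathbb E\varrho(X)=1$ and $\mathbb Eq=1$.

Identify the Fourier modes of the four components $(s,s')=(\pm,\pm)$ with symmetrized plane waves near the momenta $(sk,s'k')$. Under this identification $|ab\rangle\to\Phi$. By completeness of the eigenfunctions, $e^{-i(H_0-E_{ab})\Delta L}$ converges strongly to $e^{-i\mathcal D\Delta}$, where $\mathcal D=D\otimes1+1\otimes D'-\mathcal E-\mathcal E'$ and $\mathcal D\Phi=0$.

It remains to find the limit of $\Omega_{\Delta L}$. At fixed total momentum, the plane waves near $(sk,s'k')$ have energies $E_0+2\pi cn/L+O(n^2/L^2)$, where $c=sv-s'v'$ and $|c|=u$. They correspond to the modes $e^{2\pi in(X-X')}$. At $z=E_0+\zeta/L$, Eq. (7) gives $\theta\to e^{i\zeta/u}$ and $g^c\to u^{-1}\cot(\zeta/2u)$. The matrix elements of the resolvent of $L(H^c-E_0)$ therefore tend to
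$$
\frac{\delta_{nn'}}{\zeta-2\pi cn}+\frac{2U}{1-(U/u)\cot(\zeta/2u)}\cdot\frac1{(\zeta-2\pi cn)(\zeta-2\pi cn')}. \tag{16}
$$
This is the resolvent of $-ic\,\partial_r+2U\delta(r)$ on the circle $r=X-X'$, with the delta function acting on the mean of the two one-sided values. Integration across $r=0$ shows that each passage multiplies the wave function by $(u-iU)/(u+iU)$. Convergence of these self-adjoint resolvents implies strong convergence of the evolutions. Thus $\Omega_{\Delta L}$ converges to multiplication by
$$
\mathcal S_\Delta=\Big(\frac{u-iU}{u+iU}\Big)^{\nu},\qquad\nu=\#\{y\in(0,\Delta]:\ X-X'+cy\in\mathbb Z\}, \tag{17}
$$
where $\nu$ counts the collisions in free flight.

At fixed $N$, the amplitude of the product in (11) consequently converges to
$$
\mathcal A_N(\tau)=\big\langle\Phi\big|\big(e^{-i\mathcal D\tau/N}\mathcal S_{\tau/N}\big)^N\big|\Phi\big\rangle. \tag{18}
$$
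Divide (11) by the number $L(L+1)/2$ of pairs. The resulting bound stays finite as $L\to\infty$ and vanishes as $N\to\infty$. Hence $\mathcal A_N$ is a Cauchy sequence in the mean, and the two limits can be interchanged:
$$
A_{ab}(\tau L)\to\mathcal A(\tau)=\lim_{N\to\infty}\mathcal A_N(\tau),\qquad\mathbb E|\mathcal A(\tau)-\mathcal A_N(\tau)|\le C|U|\,\tau\Big(\frac{(1+\lambda)\tau}N\Big)^\alpha. \tag{19}
$$
The first convergence is in law, jointly at any finite set of times. From here on, $\mathbb E$ also averages over $k,k'$ and the choice of levels. Duhamel's formula gives $\sum_{a\le b}|A_{ab}(t)-A_{ab}(t')|\le|U|L|t-t'|$, so the lines are tight on the scale $1/L$. Therefore the distribution of $x=L\omega$ under $\rho_{ab}$ converges in law to a random probability measure $\mu$ with Fourier transform $\mathcal A$. This is the full line shape. It holds for every $U$ and $\lambda$, and it depends on the distribution of $w_n$ only through its variance.

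The wings of $\mu$ follow from the case $N=1$. Each component of $\Phi$ has the continuous density $\varrho(X)\varrho'(X')/4$, and collisions occur in a strip of width $u\tau$. Hence
$$
\mathcal A_1(\tau)=\langle\Phi|\mathcal S_\tau|\Phi\rangle=1-i\tau q(\mathsf T_++\mathsf T_-)+o(\tau). \tag{20}
$$
Put $\gamma=-2q\,{\rm Im}(\mathsf T_++\mathsf T_-)$, which is the limit of $L\Gamma_{ab}$, and
$$
I(y)=\int\frac{x^2\,\mu(dx)}{x^2+y^2}=y\int_0^\infty e^{-y\tau}(1-{\rm Re}\,\mathcal A)\,d\tau.
$$
Replacing $\mathcal A$ by $\mathcal A_1$ changes $yI(y)$ by $O(y^{-\alpha})$ in the mean. These errors are summable along $y_n=n^{2/\alpha}$. Since $I$ is monotone and $y_{n+1}/y_n\to1$, we get $yI(y)\to\gamma/2$ almost surely. Karamata's Tauberian theorem for Stieltjes transforms [14] turns this into $\int_{|x|<y}x^2\mu(dx)\sim\gamma y/\pi$. Integration by parts then gives, almost surely,
$$
\mu(|x|>y)\sim\frac{\gamma}{\pi y},\qquad y\to\infty. \tag{21}
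$$
Each line has the same weight in its far wings as a Lorentzian of width (14).

The core is different. In the ballistic limit $\lambda=0$ the components of $\Phi$ are constant, and (18) is the exact evolution for every $N$. The poles and residues of (16) give
$$
\mu=\frac12\sum_\pm\sum_{n\in\mathbb Z}\frac{\sin^2\vartheta_\pm}{(\vartheta_\pm+\pi n)^2}\,\delta\big(x-2u_\pm(\vartheta_\pm+\pi n)\big),\qquad\vartheta_\pm=\arctan\frac U{u_\pm}. \tag{22}
$$
The same kind of comb occurs for one particle on a ring with an impurity [15]. Its two central teeth carry a total weight of at least $4/\pi^2$, although $\Gamma\rho\to\infty$. For $\tau\le1/4$ at most one collision occurs, so $\mathcal A$ is exactly linear in $\tau$. No average over energy can turn this into an exponential.

For $\lambda>0$, take a continuous energy window $F\ge0$ normalized by $\mathbb EF=1$, where $F$ is evaluated at $-2\cos k-2\cos k'$. The mean line has the Fourier transform $\bar{\mathcal A}_\lambda(\tau)=\mathbb E[F\mathcal A(\tau)]$. On the lattice,
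$$
\sum_{a\le b}F(E_{ab})\,(A_{ab}(t)-1)=-iU\int_0^tds\sum_n\langle nn|e^{-iHs}F(H_0)e^{iH_0s}|nn\rangle.
$$
Approximate $F$ uniformly by a polynomial, and cut the exponential series at order $Ct$. Each term on the right then involves only sites within a distance of order $t$ from $n$. The mean of the sum per site is therefore the same, up to $o(t)$, for all rings longer than a constant times $t$. At $t=y/\sigma^2$ this says that
$$
\lambda\,\big[\bar{\mathcal A}_\lambda(y/\lambda)-1\big]=a(y)\quad\text{is independent of }\lambda\text{ for }\lambda\ge Cy. \tag{23}
$$
The same argument gives $(2\sigma^2/L)\,\mathbb E\sum_{a\le b}F(E_{ab})(A_{ab}(y/\sigma^2)-1)\to a(y)$ when $L/l_1\to\infty$. So (18) also determines the mean line per site of an arbitrarily long chain.

Equation (23) excludes the Breit–Wigner law. Let $U\ne0$, and suppose that at some $\lambda$ either the mean line or almost every individual line is Lorentzian. By (19) and (20) the poles are then $f=q(\mathsf T_++\mathsf T_-)$, or the weighted mean of this quantity. Since $u_\pm\le4$, they lie in the sector $|{\rm Re}f|\le-(4/|U|)\,{\rm Im}f$. It follows that $\bar{\mathcal A}_\lambda$ is analytic for $\tau>0$ and tends to zero at infinity. The left side of (23) is then analytic for all $y>0$ and tends to $-\lambda$. Two such functions agree for small $y$, hence everywhere, so their values of $\lambda$ coincide. Thus, for given $U\neq0$ and $F$, *the Breit–Wigner law fails at every value of $\lambda$, with at most one exception.*

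At weak interaction the core can be found for every $\lambda>0$. We need the following fact: for any fixed number $y$, almost surely no two orthogonal eigenfunctions of $D$ have eigenvalues differing by $y$.

To see this, fix a trigonometric polynomial $\phi$ and vary the Gaussian coordinate of $\xi$ along $\phi$. This adds a bounded term to $D$, so the eigenvalues form analytic branches [16]. If two branches differ by $y$ on a set of positive measure, they do so identically. Their first-order shifts, proportional to ${\rm Re}\int\phi\,\psi^{*2}dX$, are then equal. For a double level this means that the splitting matrix is scalar, so the equality holds in any basis. Using a countable dense family of $\phi$, we find almost surely that the two eigenfunctions have the same $\psi^2$. As $\psi$ is continuous and never vanishes, they agree up to sign, which contradicts orthogonality. The case $y=0$ shows that the levels are simple. Since $D$ and $D'$ are independent, it also follows that for fixed $\Delta$ the only vectors invariant under $e^{-i\mathcal D\Delta}$ are almost surely the multiples of $\Phi$.

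Fix $\Delta\le1/4$ and $N$. On the lattice, compare $(e^{-iH_0\Delta L}\Omega_{\Delta L})^N$ with the diagonal unitary whose entries are $\exp[-i(E_{ab}+2UQ_{ab})N\Delta L]$. The trace norm of the difference is at most the sum of the norms of its columns. Raising both operators to a power $N'$ multiplies this bound by at most $N'$. Using (11) and letting $L\to\infty$, we obtain at $\tau=N'N\Delta$
$$
\mathbb E\big|\mathcal A(\tau)-e^{-2iUq\tau}\big|\le C|U|\tau\,((1+\lambda)\Delta)^\alpha+N'\,\mathbb E\big\|\big[(e^{-i\mathcal D\Delta}\mathcal S_\Delta)^N-e^{-2iUqN\Delta}\big]\Phi\big\|. \tag{24}
$$

Now let $U\to0$ with $|U|\tau=s$ fixed. Rounding $N'$ to an integer costs $O(|U|N\Delta)$ by the Duhamel bound. By (17), $\mathcal S_\Delta=1-iU\mathcal W+o(U)$ and $|\mathcal S_\Delta-1|\le|U|\mathcal W$, where $\mathcal W=2\nu/u$. At given $k,k'$, rotation invariance gives $\mathbb E\|\mathcal W\Phi\|^2=2\Delta(u_+^{-1}+u_-^{-1})$. The square root of this is integrable over $k,k'$. The norm in (24) is at most $N|U|(\|\mathcal W\Phi\|+2q\Delta)$, so dominated convergence applies. The last term of (24) tends to
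$$
s\,\mathbb E\Big\|\frac1{N\Delta}\sum_{j=1}^Ne^{-i\mathcal Dj\Delta}\,\mathcal W\Phi-2q\Phi\Big\|.
$$
As $N\to\infty$, the mean ergodic theorem and the fact just proved reduce this to $s\,\mathbb E|\langle\Phi|\mathcal W|\Phi\rangle/\Delta-2q|$. Both quantities in this difference are nonnegative with mean 2, and the first tends to the second as $\Delta\to0$. By Scheffé's lemma the expectation tends to zero, as does the first term of (24). We conclude that
$$
\lim_{U\to0}\mathbb E\big|\mathcal A(\tau)-e^{-2iUq\tau}\big|=0\qquad\text{at }\tau=s/|U|,\ \text{for every }s>0. \tag{25}
$$
On the scale $|U|/L$ each line is therefore sharp and centered at $\omega=2Uq/L$. The mean line is the probability distribution of $2Uq/L$.

This distribution has nonzero width for every $\lambda>0$. Take any smooth positive normalized $\varrho$, put $\psi=(\varrho/2)^{1/2}$, and choose $\sqrt\lambda\,\xi=\mathcal E+iv\,\partial_X\ln\psi$ with $\mathcal E\ne0$. Then $(\psi,\psi)$ is an eigenfunction of (15) with winding number zero. Its level is simple. Indeed, the upper component of any other solution of the form $(\tilde\psi,\tilde\psi^*)$ has imaginary part $c_0/\psi$. Its real part $\psi y$ satisfies $\partial_Xy=-2\mathcal Ec_0/v\psi^2$, and is periodic only if $c_0=0$. By the support theorem [17], the random transfer matrix comes uniformly close to that of any smooth $\xi$ with positive probability. So the distribution of $q$ has support $[0,\infty)$ for all $v,v'$.

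Consequently, *in every energy window the mean line at weak interaction is one-sided, and its width is proportional to $|U|$.* Away from the band center this width is much larger than the value $\Gamma\sim U^2\ln(1/|U|)/L$ of [3]. We took $L\to\infty$ first, so this is not the perturbative regime $\Gamma\rho<1$.

For small $\lambda$ the distribution is explicit. The two levels of winding number zero tend to $\mathcal E=0$. Iterating (15) once and imposing periodicity gives $\mathcal E\psi(0)=\sqrt\lambda B(1)\psi^*(0)+O(\lambda)$ and
$$
\psi(X)=\psi(0)-\frac{i\sqrt\lambda}v\,[B(X)-XB(1)]\,\psi^*(0)+O(\lambda),
$$
with errors in probability, uniform in $X$. To leading order the phase of $\psi(0)^2$ is fixed by $B(1)$, which is independent of the bridge $B(X)-XB(1)$. Therefore $(\varrho-1)\,v/\sqrt{2\lambda}$ converges in law to a standard Brownian bridge with its mean subtracted. In the real orthonormal Fourier basis, this bridge has two independent Gaussian coefficients of variance $(2\pi n)^{-2}$ for each $n\ge1$.

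Now $q-1=\int(\varrho-1)(\varrho'-1)\,dX$, so $2\pi^2vv'(q-1)/\lambda$ converges in law to a variable $Z$ with characteristic function $\prod_{n\ge1}(1+y^2/n^4)^{-1}$. We invert this by residues at $y=\pm in^2$, using $\prod_{m\ne n}(1-n^4/m^4)=(-1)^{n+1}\sinh(\pi n)/4\pi n$. Let $l_a,l_b$ be the localization lengths of the two particles. In the successive limits $L\to\infty$, $U\to0$, $\lambda\to0$, the mean line at given one-particle energies is
$$
\omega=\frac{2U}L+\frac{2U}{\pi^2\sqrt{l_al_b}}\,Z,\qquad p(Z)=2\pi\sum_{n\ge1}\frac{(-1)^{n+1}n^3}{\sinh\pi n}\,e^{-n^2|Z|}, \tag{26}
$$
where $p$ is the density of $Z$. This shape has no free parameter. The variance of $Z$ is $\pi^4/45$, so the root mean square width of this core is $2|U|/\sqrt{45\,l_al_b}$. It is set by the localization lengths and does not depend on $L$.

We have made no numerical calculations. By (21), a Lorentzian fit dominated by the wings would return the formula of [3], which may explain the agreement found there. Our results are asymptotic, and the exponent in (11) is certainly not optimal. For $L/l_1\to\infty$ we have obtained the width of each state and the mean line, but not the analogue of (25). We have not treated the much longer times that determine $l_c$, and we make no claim about its value.

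To summarize, we have separated collisions from disorder with a controlled error and found the TIP line shape through the crossover from ballistic motion to localization. The Breit–Wigner width is given state by state by (14), and it governs the initial decay and the wings. The core is a comb in a ballistic ring. At weak interaction it is shaped by the fluctuating overlap of the two eigenfunctions and has a width linear in $U$.

## References

1. D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).
2. Y. Imry, Europhys. Lett. **30**, 405 (1995).
3. Ph. Jacquod, D. L. Shepelyansky and O. P. Sushkov, Phys. Rev. Lett. **78**, 923 (1997); cond-mat/9605141.
4. K. M. Frahm, Eur. Phys. J. B **10**, 371 (1999); cond-mat/9809188.
5. I. V. Ponomarev and P. G. Silvestrov, Phys. Rev. B **56**, 3742 (1997); cond-mat/9610202.
6. D. O. Krimer and S. Flach, arXiv:1407.0680.
7. K. M. Frahm, Eur. Phys. J. B **89**, 115 (2016).
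8. A. Black, R. Drogin and F. Hernández, arXiv:2502.02566.
9. F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).
10. E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).
11. T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).
12. L. Dumaz and C. Labbé, arXiv:2611.25233.
13. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000); B. M. Brown, M. S. P. Eastham and K. M. Schmidt, *Periodic Differential Operators* (Birkhäuser, 2013).
14. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge, 1987), Sec. 1.7.
15. J. M. Zhang and H.-T. Yang, arXiv:1601.03569.
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII.
17. D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **3**, 333 (1972).
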